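# The Pareto Frontier for Impartial Selection of $k$ Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random mechanisms that select $k$ of $n$ agents on the basis of the agents' evaluations of each other. Such a mechanism is *impartial* if no agent can affect its own chance of selection. Its *deficit* is the worst-case share of the optimal total score that it loses. Alon, Fischer, Procaccia, and Tennenholtz (2011) achieved a deficit of $O(k^{-1/3})$, and the best known lower bound is $\Omega(1/k)$. We show that neither bound is tight: the optimal deficit is $\Theta(\min\{n-k,\sqrt k\}/k)$, which is $\Theta(1/\sqrt k)$ in the worst case over $n$. This holds for approval ballots and for arbitrary weights, and whether exactly $k$ or at most $k$ agents must be selected. For weights, we determine the entire trade-off between manipulability and deficit up to a constant factor. Our method also yields asymptotically efficient multi-unit auctions for private interdependent values.

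## 1 Introduction

Many groups have to choose from among their own members. Which applicants receive a grant? Which students win an award? Who joins a committee? Often the only people able to judge the candidates are the candidates themselves. The natural procedure collects their evaluations and selects the $k$ agents with the highest scores. However, an agent near the cutoff may then win by withholding support from its rivals. *Impartial* mechanisms remove this incentive, and we determine how much score must be given up in return.

### 1.1 The Cost of Impartiality

For a single winner the answer is known: an impartial random mechanism can secure half of the highest number of approvals, and no more (Alon et al., 2011; Fischer and Klimm, 2015). For many winners the loss vanishes, but its rate has remained open. The random partition mechanism of Alon et al. (2011) loses a share of $O(k^{-1/3})$, while the known impossibility results force only $\Omega(1/k)$ (Bjelde et al., 2017).

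An example shows that more is at stake than a constant number of seats. Suppose that exactly 100 of 105 agents must be selected, and that five professors approve 20 students each. Ideally, we select the students. If one professor abstains, she becomes indistinguishable from her students. Only five agents can be rejected, so a mechanism that ignores names selects her with probability at least $16/21$. By impartiality, she keeps this probability when she does vote. Almost four seats therefore go to agents whom nobody approves.

### 1.2 Measuring the Trade-off

We adopt the perspective that Mennle and Seuken (2015) developed for ordinal mechanisms. They describe a mechanism by two numbers, its *manipulability* and its *deficit*, and observe that both are convex under mixing. Consequently, mixtures (or *hybrids*) interpolate between mechanisms, and symmetry can be imposed at no cost. The best attainable pairs form the *Pareto frontier*.

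This perspective helps even if only exact impartiality is of interest. We first design manipulable lotteries with a good trade-off, and we then convert their manipulability into a small additional deficit.

### 1.3 Ramps, Reserves, and the Pareto Frontier

**Hybrids of Cutoff Rules.** A cutoff rule selects everyone whose score exceeds a given number. We mix these rules uniformly over a sublevel set of a certain convex function and call the result a *ramp*. The ramp with parameter $\eta$ loses at most a share $\eta$ of the score. Our central estimate is that the influences of *all* agents on the ramp add up to $O(1/\eta)$, regardless of $n$, $k$, and the size of the evaluations.

**From Small Influence to Impartiality.** We judge each agent by the ramp that would arise if it abstained. This misallocates $O(1/\eta)$ seats, which a small random *reserve* of agents absorbs. The deficit is $\eta+O(1/(\eta k))$, and the best choice of $\eta$ gives $O(1/\sqrt k)$.

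**Matching Lower Bounds.** We extend the example above to a lower bound of the same order. It persists when seats may stay empty, and also when agents may change their own chances by any fixed amount less than one.

In summary, we determine the cost of impartiality up to an absolute constant for all $n>k\ge2$.

## 2 Related Work

Impartiality was formalized by de Clippel et al. (2008) for dividing money, and by Alon et al. (2011) and Holzman and Moulin (2013) for selection. For approval ballots and $k$ winners, Alon et al. bounded the optimal deficit between $\Omega(k^{-2})$ and $O(k^{-1/3})$. Bjelde et al. (2017) improved the guarantees for small $k$, considered mechanisms that may leave seats empty, and gave an impossibility result of order $1/k$. To our knowledge, these are the best previous bounds for large $k$.

Other work changes the objective or the domain. Caragiannis et al. (2019) and Cembrano et al. (2022) studied additive guarantees for one winner. Cembrano et al. (2023) studied deterministic mechanisms with weights. Kurokawa et al. (2015) obtained guarantees that depend on the number of reviews per agent. We place no restriction on the number or size of an agent's evaluations.

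Several of our ingredients have precedents. Proposition 1 adapts the hybrid and anonymity results of Mennle and Seuken (2015), and symmetrization also appears in Holzman and Moulin (2013). Goldberg et al. (2026) proposed clipped linear lotteries to make selection smooth in the scores. Our ramps have the same shape; what we add is the choice of their endpoints and the bound on total influence. Comparing an agent with "shadow" scores, from which its own information has been removed, is central to the auctions of Eden et al. (2022, 2023). Letting randomly excluded agents absorb an imbalance is an idea from budget-balanced mechanism design (Faltings, 2005).

## 3 Formal Model

Let $N$ be a set of $n$ *agents*, and let $2\le k<n$. A *profile* $w$ consists of weights $w_{ij}\ge0$ with $w_{ii}=0$, where the row $w_i$ is the report of agent $i$. The *weighted domain* contains all profiles, and the *approval domain* contains those with entries in $\{0,1\}$. The *score* of agent $j$ is $d_j(w)=\sum_i w_{ij}$. We write $\mathrm{Opt}(w)$ for the sum of the $k$ highest scores.

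A *mechanism* $\varphi$ maps each profile to selection probabilities $\varphi(w)\in[0,1]^N$ whose sum is at most $k$. It is *exact* if the sum always equals $k$.

**Remark 1.** Such probabilities can always be realized. Lay intervals of lengths $\varphi_i(w)$ end to end, draw $U$ uniformly from $[0,1)$, and select the agents whose half-open intervals meet $U+\mathbb Z$ (Madow, 1949). This selects at most $k$ agents, and exactly $k$ if $\varphi$ is exact.

**Definition 1 (Manipulability and Deficit).** On a given domain, the *manipulability* and the *deficit* of $\varphi$ are
$$
\varepsilon(\varphi)=\sup_{i,\,w,\,w_i'}\big(\varphi_i(w_i',w_{-i})-\varphi_i(w)\big),\qquad
\delta(\varphi)=\sup_{w:\,\mathrm{Opt}(w)>0}\Big(1-\frac{\sum_j d_j(w)\varphi_j(w)}{\mathrm{Opt}(w)}\Big).
$$
The mechanism is *impartial* if $\varepsilon(\varphi)=0$.

We call $\mathrm{Opt}(w)-\sum_j d_j(w)\varphi_j(w)$ the *loss* at $w$. Our bounds are stated in terms of
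$$
g(n,k)=\frac{\min\{n-k,\sqrt k\}}{k}.
$$

## 4 Hybrid and Symmetric Mechanisms

A *hybrid* is a convex combination of mechanisms. A mechanism is *symmetric* if renaming the agents in a profile renames their selection probabilities in the same way.

**Proposition 1.** *The functions $\varepsilon(\cdot)$ and $\delta(\cdot)$ are convex. For every mechanism there is a symmetric mechanism with weakly lower manipulability and weakly lower deficit.*

*Proof.* Both functions are suprema of affine functions of $\varphi$. For a permutation $\pi$, define $w^\pi_{\pi(i)\pi(j)}=w_{ij}$ and $\varphi^\pi_i(w)=\varphi_{\pi(i)}(w^\pi)$. Each $\varphi^\pi$ has the same manipulability and deficit as $\varphi$, and their uniform hybrid is symmetric. ∎

## 5 Ramps

In this section we construct the lotteries on which our mechanism is built. They depend only on a vector of scores.

### 5.1 Definition and Performance

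Fix a finite set $I$ of agents and integers $0<q<|I|$ and $M\ge2$. Put $\eta=1/(M-1)$, so that $M=(1+\eta)/\eta$. For $d\in\mathbb R^I_{\ge0}$, let $V(d)$ be the sum of the $q$ largest entries, and let
$$
H(d)=(1+\eta)V(d),\qquad L_d(t)=qt+\sum_{l\in I}(d_l-t)_+\quad(t\in\mathbb R).
$$
For every $S\subseteq I$ we have
$$
L_d(t)\ \ge\ qt+\sum_{l\in S}(d_l-t). \tag{1}
$$
Taking for $S$ the $q$ highest agents gives $L_d(t)\ge V(d)$, with equality when $t$ is the $q$th highest score. Moreover, $L_d$ is convex and tends to infinity in both directions.

**Definition 2 (Ramp).** For $d\ne0$, let $[a,b]=\{t:L_d(t)\le H(d)\}$. The *ramp* of $d$ is the function
$$
F_d(t)=\min\Big\{1,\ \frac{(t-a)_+}{b-a}\Big\},\qquad t\ge0 .
$$
For $d=0$, let $F_0(0)=q/|I|$ and $F_0(t)=1$ for $t>0$.

For $d\neq0$, the number $F_d(d_l)$ is the probability that agent $l$ clears a cutoff drawn uniformly from $[a,b]$.

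**Example 1.** Suppose that $q$ agents have score 1 and $r$ agents have score 0. Then $a=-\eta q/r$ and $b=1+\eta$. The ramp is flattest when few agents are to be rejected. This is the situation in which the professors of Section 1.1 could change their chances so much.

**Proposition 2.** *For every $d$, the following hold:*

1. $\sum_l F_d(d_l)=q$.
2. $\sum_l d_lF_d(d_l)\ge(1-\eta)V(d)$.
3. $F_d(t)=1$ *for all* $t>H(d)/q$.

The proof is given in Appendix A.1.

### 5.2 The Total Influence on a Ramp

A single agent may account for all scores, so its individual influence can be large. However, each unit of score comes from only one agent. The next definition captures this.

**Definition 3 (Shadows).** Let $c$ be a positive integer. Vectors $(d^j)_{j\in I}$ are *$c$-shadows* of $d$ if, coordinatewise,
$$
0\le d^j\le d\ \text{ for all } j,\qquad\text{and}\qquad \sum_{j\in I}(d-d^j)\le c\,d .
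$$

If $d^j$ is the score vector obtained when $j$ abstains, then these vectors are 1-shadows.

**Theorem 1.** *If $(d^j)_{j\in I}$ are $c$-shadows of $d$, then*
$$
\sum_{j\in I}\ \sup_{t\ge0}\,\big|F_{d^j}(t)-F_d(t)\big|\ \le\ 3cM .
$$

*Proof Outline (formal proof in Appendix A.2).* We measure the movement of $a$ and $b$ relative to the width $b-a$. The endpoints can move inwards because the level $H$ drops, and convexity bounds this movement. They can move outwards because $L$ drops, and (1) bounds this movement by a linear function of $d-d^j$. These bounds can then be summed over $j$. ∎

It follows that we may judge every agent by its own shadow ramp.

**Corollary 1.** *Suppose that $q=k-3cM$ and that $(d^j)_{j\in I}$ are $c$-shadows of $d$. Let $y_j=F_{d^j}(d_j)$. Then*
$$
k-6cM\le\sum_j y_j\le k ,
$$
*and for every $S\subseteq I$ with $|S|\le k$,*
$$
\sum_j d_jy_j\ \ge\ \Big(1-\eta-\frac{6cM}{k}\Big)\sum_{l\in S}d_l .
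$$

The proof is given in Appendix A.3.

## 6 An Impartial Mechanism

The probabilities in Corollary 1 may leave some seats empty. We assign these seats to agents whose reports are ignored.

**Definition 4 (Ramp with Reserve).** Suppose that $k>144$ and $n-k>12\sqrt k$. Let $M=\lceil\sqrt k/4\rceil+1$ and $q=k-3M$.

1. Draw a uniformly random *reserve* $Z\subseteq N$ of $6M$ agents, and let $I=N\setminus Z$.
2. For $j,l\in I$, let $d_l=\sum_{i\in I}w_{il}$ and $d^j_l=d_l-w_{jl}$.
3. Give each $j\in I$ the probability $y_j=F_{d^j}(d_j)$.
4. Give each agent in $Z$ the probability $\big(k-\sum_{j\in I}y_j\big)/(6M)$.

The endpoints of a ramp can be found by sorting the scores, so an outcome can be sampled in polynomial time.

**Theorem 2.** *On the weighted domain, there is an exact impartial mechanism with deficit at most $12\,g(n,k)$.*

*Proof Outline (formal proof in Appendix A.4).* For each reserve, the rule above is exact and impartial, and so is the hybrid over all reserves. Corollary 1 bounds the loss within $I$, and each weight is discarded with probability at most $12M/n$. For the parameters not covered by Definition 4, the uniform lottery suffices. ∎

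## 7 Lower Bounds

We now show that Theorem 2 is optimal up to a constant. Neither result in this section assumes exactness or impartiality.

**Theorem 3.** *Let $\varphi$ be a mechanism on the approval domain with $\varepsilon(\varphi)\le\varepsilon\le1-2/k$. Then*
$$
\delta(\varphi)\ge\tfrac1{30}(1-\varepsilon)^{3/2}g(n,k).
$$

*Proof Outline (formal proof in Appendix A.5).* We use the example from Section 1.1 with up to about $\sqrt k$ professors, and we add one approval for everybody so that empty seats are costly. By Proposition 1, we may assume that an abstaining professor is treated like her students. Rejecting this whole group is expensive. Selecting it forces the mechanism to select the professors in the original profile as well. ∎

With weights, an abstaining professor can push some students strictly below herself. This improves the dependence on $\varepsilon$.

**Theorem 4.** *Let $\varphi$ be a mechanism on the weighted domain with $\varepsilon(\varphi)\le\varepsilon\le1$. Then*
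$$
\delta(\varphi)\ge\tfrac1{10}(1-\varepsilon)\,g(n,k).
$$

The proof is given in Appendix A.6 and uses only the weights 0, 1, and 2.

## 8 The Pareto Frontier

Let $\delta^*(\varepsilon)$ be the infimum of the deficits of mechanisms with manipulability at most $\varepsilon$. Combining the previous sections gives our main result.

**Theorem 5.** *Let $2\le k<n$. The following hold whether or not mechanisms are required to be exact.*

1. *On the weighted domain, for all $0\le\varepsilon\le1$,*
$$
\tfrac1{10}(1-\varepsilon)\,g(n,k)\ \le\ \delta^*(\varepsilon)\ \le\ 12(1-\varepsilon)\,g(n,k).
$$
2. *On the approval domain, for all $0\le\varepsilon\le1-2/k$,*
$$
\tfrac1{30}(1-\varepsilon)^{3/2}g(n,k)\ \le\ \delta^*(\varepsilon)\ \le\ 12(1-\varepsilon)\,g(n,k).
$$

*In particular, on both domains and for all $n\ge k+\sqrt k$, the best share of the optimal score that impartial mechanisms can guarantee is $1-\Theta(1/\sqrt k)$.*

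*Proof.* The lower bounds are Theorems 3 and 4. Let $\varphi$ be the mechanism from Theorem 2. Let $\psi$ select $k$ agents with the highest scores, so that $\varepsilon(\psi)\le1$ and $\delta(\psi)=0$. By Proposition 1, the exact hybrid $(1-\varepsilon)\varphi+\varepsilon\psi$ satisfies the upper bound. Restricting it to approval profiles increases neither measure. ∎

Theorem 5 has two consequences for design. First, the freedom to leave seats empty improves the deficit by at most a constant factor. Second, so does a moderate relaxation of impartiality: even if agents may raise their own chances by fifty percentage points, the deficit remains of order $1/\sqrt k$.

## 9 Application: Auctions with Interdependent Values

Theorem 1 does not require scores to be sums of weights, and we now use this freedom.

Consider $k$ identical items and $n>k$ bidders who want one item each. Bidder $j$ privately knows a signal $s_j\ge0$ and a valuation function $v_j(s_1,\dots,s_n)\ge0$. Valuations are nondecreasing and *submodular over signals*: the gain from raising one signal is nonincreasing in the other signals. Bidders report a signal and such a function, and they maximize expected value minus payment. An auction is *truthful* if honest reporting is optimal and yields nonnegative expected utility whenever the others are honest.

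Eden et al. (2023) obtained a constant share of the optimal welfare in this model. We show that the share can tend to one, and we determine the rate.

**Theorem 6.** *For $k>144$, there is a truthful auction that obtains at least a share $1-9/\sqrt k$ of the optimal welfare. For $k=2r^2$ and $n=2k+2r$, where $r$ is a positive integer, no truthful auction guarantees a share above $1-1/(9\sqrt k)$.*

The proof is given in Appendix A.7.

## 10 Conclusion

We have shown that the impartial selection of $k$ agents costs a share $\Theta(1/\sqrt k)$ of the optimal score. The argument had three steps. First, hybrids of cutoff rules trade a loss of $\eta$ against a total influence of $O(1/\eta)$. Second, shadows and a random reserve convert this influence into deficit. Third, symmetrization yields lower bounds of the same order.

Three questions remain. We have not determined the leading constant. On the approval domain, our bounds diverge as $\varepsilon$ approaches one. Finally, our mechanism is impartial in terms of selection probabilities, whereas random partition is even a lottery over deterministic impartial mechanisms. We do not know whether such lotteries can attain the rate $1/\sqrt k$.

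## Appendix A: Omitted Proofs

### A.1 Proof of Proposition 2

All three statements are immediate for $d=0$. Otherwise, write $L,V,H$ for $L_d,V(d),H(d)$. Since $H>V=\min L$, we have $a<b$ and $L(a)=L(b)=H$.

*Statement 1.* We have $(b-a)F_d(d_l)=(d_l-a)_+-(d_l-b)_+$. Summing over $l$ gives $(L(a)-qa)-(L(b)-qb)=q(b-a)$.

*Statement 2.* For all but finitely many $t$, we have $L'(t)=q-|\{l:d_l>t\}|$, and hence $\sum_{l:d_l>t}d_l=L(t)-tL'(t)$. Averaging over the cutoff and integrating by parts,
$$
\sum_l d_lF_d(d_l)=\frac1{b-a}\int_a^b\big(L(t)-tL'(t)\big)\,dt=\frac{2}{b-a}\int_a^bL(t)\,dt-H\ \ge\ 2V-H=(1-\eta)V .
$$

*Statement 3.* This follows from $qb\le L(b)=H$. ∎

### A.2 Proof of Theorem 1

If $d=0$, then all shadows are zero and there is nothing to prove. Otherwise, keep the notation $L,V,H,a,b$, and let $\theta\in(a,b)$ minimize $L$. Write $L_j,V_j,H_j$ for the corresponding objects of $d^j$, and $a_j,b_j$ for its endpoints if $d^j\ne0$. Then $L_j\le L$ and $H_j\le H$. For $S\subseteq I$, put $f_j(S)=\sum_{l\in S}(d_l-d^j_l)\ge0$. By Definition 3,
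$$
\sum_j f_j(S)\le c\sum_{l\in S}d_l. \tag{2}
$$

**Slopes at the endpoints.** Let $A=\{l:d_l>a\}$ and $B=\{l:d_l>b\}$. Since $L(a)=L(b)=H$, we have for all $t$
$$
qt+\sum_{l\in A}(d_l-t)=H+(|A|-q)(a-t),\qquad
qt+\sum_{l\in B}(d_l-t)=H+(q-|B|)(t-b). \tag{3}
$$
At $t=\theta$, both expressions are at most $V$ by (1). Therefore
$$
(|A|-q)(\theta-a)\ge\eta V,\qquad (q-|B|)(b-\theta)\ge\eta V. \tag{4}
$$
In particular, $|B|<q<|A|$. Define the nonnegative numbers
$$
\lambda_j=\frac{M(V-V_j)}{V},\qquad
\alpha_j=\frac{f_j(A)}{(|A|-q)(b-a)},\qquad
\beta_j=\frac{f_j(B)}{(q-|B|)(b-a)} .
$$

**Claim 1.** *For all $j\in I$ and $t\ge0$, we have $|F_{d^j}(t)-F_d(t)|\le\mu_j:=\max\{\lambda_j,\alpha_j,\beta_j\}$.*

*Proof.* This is trivial if $\lambda_j\ge1$. Assume $\lambda_j<1$, which implies $V_j>0$, so that $a_j$ and $b_j$ are defined.

We first bound the inward movement. We have $H_j=H-(1+\eta)(V-V_j)=H-\lambda_j(H-V)$. By convexity, $L$ is at most $H_j$ at the points $a+\lambda_j(\theta-a)$ and $b-\lambda_j(b-\theta)$. Since $L_j\le L$, both points lie in $[a_j,b_j]$. Thus
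$$
a_j\le a+\lambda_j(b-a),\qquad b_j\ge b-\lambda_j(b-a).
$$

For the outward movement, apply (1) to $d^j$ and use (3):
$$
H\ge L_j(a_j)\ge H+(|A|-q)(a-a_j)-f_j(A),
$$
$$
H\ge L_j(b_j)\ge H+(q-|B|)(b_j-b)-f_j(B).
$$
Hence $a_j\ge a-\alpha_j(b-a)$ and $b_j\le b+\beta_j(b-a)$.

Both endpoints therefore move by at most $\mu_j(b-a)$. For $U$ uniform on $[0,1]$, the cutoffs $(1-U)a+Ub$ and $(1-U)a_j+Ub_j$ differ by at most this amount. The first has density $1/(b-a)$, so their distribution functions differ by at most $\mu_j$. On $t\ge0$, these distribution functions are $F_d$ and $F_{d^j}$. ∎

**Claim 2.** *Each of the sums $\sum_j\lambda_j$, $\sum_j\alpha_j$, and $\sum_j\beta_j$ is at most $cM$.*

*Proof.* Let $T$ consist of $q$ highest agents under $d$. Then $V-V_j\le f_j(T)$, and (2) gives $\sum_j\lambda_j\le cM$.

Since $|B|<q$, we have $\sum_{l\in B}d_l\le V$. By (2) and (4), $\sum_j\beta_j\le cV/(\eta V)\le cM$.

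Finally, (3) at $t=0$ gives $\sum_{l\in A}d_l=H+(|A|-q)a$. By (2),
$$
\sum_j\alpha_j\le\frac{c}{b-a}\Big(\frac{H}{|A|-q}+a\Big).
$$
The first inequality in (4) gives $H/(|A|-q)\le M(\theta-a)$. The second gives $q(b-\theta)\ge\eta V$. Together with $q\theta\le L(\theta)=V$, this yields
$$
a<\theta\le V/q\le(b-\theta)/\eta\le M(b-\theta).
$$
The expression in parentheses is thus at most $M(b-a)$. ∎

The theorem follows from Claims 1 and 2. ∎

### A.3 Proof of Corollary 1

By Theorem 1, $\sum_j|y_j-F_d(d_j)|\le3cM$. With statement 1 of Proposition 2, this gives the bounds on $\sum_j y_j$.

If $y_j<F_d(d_j)$, then $y_j<1$, and statement 3 gives $d_j\le H(d^j)/q\le H(d)/q$. Using statement 2 and $q=k-3cM$, we obtain
$$
\sum_jd_jy_j\ \ge\ (1-\eta)V(d)-3cM\,\frac{(1+\eta)V(d)}{q}
=\Big(1-\eta-\frac{6cM}{k}\Big)\frac kq\,V(d).
$$
If the factor in parentheses is negative, the claim is trivial. Otherwise it follows because $(k/q)V(d)\ge\sum_{l\in S}d_l$ whenever $|S|\le k$. ∎

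### A.4 Proof of Theorem 2

Selecting every agent with probability $k/n$ is exact and impartial, and its deficit is at most $(n-k)/n$. This is at most $12g(n,k)$ if $k\le144$ or $n-k\le12\sqrt k$.

In the remaining case $g(n,k)=1/\sqrt k$, and we use Definition 4. Here $M\le\sqrt k/4+2$ and $\eta\le4/\sqrt k$. In particular, $3M<\min\{k,n-k\}$, so that $0<q<n-6M=|I|$.

*Exactness.* Fix $Z$. The vectors $d^j$ are 1-shadows of $d$. By Corollary 1, the probability in step 4 lies in $[0,1]$. All probabilities sum to $k$ by construction.

*Impartiality.* Fix $Z$. Reports of agents in $Z$ are not used. For $j\in I$, neither $d^j$ nor $d_j$ depends on $w_j$, so neither does $y_j$.

*Deficit.* Let $T$ be a set of $k$ agents with total score $\mathrm{Opt}(w)$. A weight $w_{il}$ with $l\in T$ is counted in $\sum_{l\in T\cap I}d_l$ unless $i$ or $l$ lies in $Z$. The expectation of this sum is therefore at least $(1-12M/n)\mathrm{Opt}(w)$. Apply Corollary 1 with $S=T\cap I$, and note that $1-\eta-6M/k>0$. The deficit is at most
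$$
\eta+\frac{6M}k+\frac{12M}n\ \le\ \frac4{\sqrt k}+\frac{18}{k}\Big(\frac{\sqrt k}4+2\Big)\ \le\ \frac{12}{\sqrt k},
$$
where the last step uses $k>144$. ∎

### A.5 Proof of Theorem 3

By Proposition 1, we may assume that $\varphi$ is symmetric. Let $\gamma=1-\varepsilon$ and
$$
r=\min\{n-k,\lfloor\sqrt{\gamma k/2}\rfloor\}.
$$
Since $\gamma k\ge2$, we have $r\ge1$ and $r\ge\frac13\sqrt\gamma\,\min\{n-k,\sqrt k\}$.

Choose one agent as the *hub*. Divide $k-1+r$ further agents into $r$ groups of size at least $k/r$, which is possible because $\lfloor(k-1+r)/r\rfloor=\lceil k/r\rceil$. Each group has one *center*. In the profile $w$:

- the hub approves all group members;
- all group members approve the hub;
- each center also approves the other members of its group.

There are no other approvals. The hub has score $k-1+r\ge2$, the $r$ centers have score 1, and the other $k-1$ group members have score 2. Hence $\mathrm{Opt}(w)=3k+r-3$. Put $\Lambda=\delta(\varphi)\,\mathrm{Opt}(w)$.

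Writing each score as $2+(d_j(w)-2)$ shows that the expected total score at $w$ is at most $2k+(k+r-3)-\sum_i\varphi_i(w)$, where $i$ ranges over the centers. Therefore
$$
\Lambda\ge\sum_{i\text{ center}}\varphi_i(w). \tag{5}
$$

Let $w^i$ arise from $w$ when center $i$ approves only the hub. All members of its group are now interchangeable and have score 1, so they receive a common probability $p_i$. Exactly $k+r$ agents have a positive score at $w^i$, and at least $r$ of them have score 1. If $D$ is the sum of all scores at $w^i$, then $\mathrm{Opt}(w^i)=D-r$, while the mechanism obtains at most $D-(k/r)(1-p_i)$. Since $\mathrm{Opt}(w^i)\le\mathrm{Opt}(w)$,
$$
\frac kr(1-p_i)-r\le\Lambda. \tag{6}
$$

The manipulability bound gives $\varphi_i(w)\ge p_i-\varepsilon$. Combining this with (5), (6), and $r^2/k\le\gamma/2$, we get
$$
\Lambda\ \ge\ \gamma r-\frac{r^2}{k}(\Lambda+r)\ \ge\ \gamma r-\frac\gamma2(\Lambda+r).
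$$
Hence $\Lambda\ge\gamma r/3$. Since $k\ge2r^2$, we have $3k+r-3\le10k/3$. Thus $\delta(\varphi)\ge\gamma r/(10k)\ge\gamma^{3/2}g(n,k)/30$. ∎

### A.6 Proof of Theorem 4

Again we may assume that $\varphi$ is symmetric. Let $r_0\ge1$ be the largest integer with $r_0(2r_0-1)\le k$. Then $k<(r_0+1)(2r_0+1)\le6r_0^2$. Put $r=\min\{n-k,r_0\}$.

Choose a set $T$ of $k$ agents and $r$ *centers* outside $T$. For each center $i$, choose $A_i,B_i\subseteq T$ with $|A_i|=r-1$ and $|B_i|=r$, all pairwise disjoint. Fix an agent $o$ in one of the sets $B_i$. In the profile $w$:

- center $i$ gives weight 1 to each agent in $A_i$ and weight 2 to each agent in $B_i$;
- agent $o$ gives weight 1 to each center and to each agent in $\bigcup_iA_i$;
- agent $o$ gives weight 2 to each agent in $T\setminus\bigcup_i(A_i\cup B_i)$.

All other weights are zero. Agents in $T$ have score 2 and centers have score 1. Hence $\mathrm{Opt}(w)=2k$, and
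$$
2k\,\delta(\varphi)\ge\sum_{i\text{ center}}\varphi_i(w).
$$

Let $w^i$ arise when center $i$ abstains. The agents in $B_i$ drop to score 0, so exactly $k$ agents have a positive score. The $r$ agents in $A_i\cup\{i\}$ are interchangeable and have score 1. If $p_i$ is their common probability, then the loss at $w^i$ is at least $r(1-p_i)$. Since $\mathrm{Opt}(w^i)\le2k$, we get
$$
\varphi_i(w)\ge p_i-\varepsilon\ge1-\varepsilon-2k\,\delta(\varphi)/r .
$$
Summing over the centers gives $4k\,\delta(\varphi)\ge(1-\varepsilon)r$. The theorem follows because $4\sqrt6<10$. ∎

### A.7 Proof of Theorem 6

*The auction.* Let $I=N$, $M=\lceil\sqrt k/4\rceil+1$, and $q=k-6M$, so that $0<q<n$. From the reports, compute
$$
d_l=v_l(s),\qquad d^j_j=0,\qquad d^j_l=v_l(0,s_{-j})\quad(l\ne j),
$$
where $(0,s_{-j})$ is $s$ with the $j$th signal set to zero. Raising the signals from zero one at a time and using submodularity gives
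$$
\sum_j\big(v_l(s)-v_l(0,s_{-j})\big)\le v_l(s).
$$
Hence the vectors $d^j$ are 2-shadows of $d$.

Serve bidder $j$ with probability $F_{d^j}(d_j)$, and charge it $d_jF_{d^j}(d_j)-\int_0^{d_j}F_{d^j}$. By Corollary 1 and Remark 1, this is feasible, and it loses a share of at most $\eta+12M/k\le9/\sqrt k$.

The function $F=F_{d^j}$ is nondecreasing and does not depend on the report of $j$. If the true value of $j$ is $v$, its expected utility is
$$
(v-d_j)F(d_j)+\int_0^{d_j}F\ \le\ \int_0^vF .
$$
Equality holds for $d_j=v$, which honest reporting achieves when the others are honest. The auction is therefore truthful.

*The lower bound.* Take $2r$ centers with $2r$ followers each. A follower of center $i$ has signal 0 and valuation $2s_i$. A center is either *on*, with signal 1 and constant valuation $3/2$, or *off*, with signal 0 and constant valuation 1. Let $x_i(S)$ be the probability that center $i$ is served when $S$ is the set of centers that are on. Adding the incentive constraints of its two types gives $x_i(S\cup\{i\})\ge x_i(S)$ for $i\notin S$.

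Let $p$ be the average of $x_i(S)$ over all pairs with $|S|=r-1$ and $i\notin S$. Suppose that the auction guarantees a share $1-\delta$. The optimal welfare is always at most $2k$, so the loss is always at most $2k\delta$.

If $r-1$ centers are on, exactly $k$ bidders have a positive value. The loss is then at least $\sum_{i\notin S}(1-x_i(S))$, and averaging gives $2k\delta\ge r(1-p)$.

If $r$ centers are on, $k$ followers have value 2. The loss is then at least $\frac12\sum_{i\in S}x_i(S)$, and averaging gives $2k\delta\ge rp/2$.

Together these yield $6k\delta\ge r$. Hence $\delta\ge1/(6\sqrt{2k})>1/(9\sqrt k)$. ∎
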